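\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Dir}{\mathsf{Dir}}
\newcommand{\Be}{\mathsf{Be}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Bounding the gain from collapsing the Gibbs sampler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The collapsed Gibbs sampler is the standard Monte Carlo method for latent Dirichlet allocation, finite mixtures and other models with Dirichlet distributed weights. Although it is sequential, it is preferred to the fully parallel uncollapsed sampler because it is believed to mix faster. How much faster has remained unknown. In this paper we prove that the gain is at most a constant factor. One iteration of the uncollapsed sampler and one random sweep of the collapsed sampler have equivalent Dirichlet forms, hence comparable spectral gaps and autocorrelation times. The constant depends only on the smallest Dirichlet parameter and on the number of weights used by one observation. It does not depend on the data, the sample size, the number of components or the vocabulary. No systematic sweep gains more than a constant either, and none loses more than a squared logarithm. The results extend to partially collapsed samplers and to Gaussian mixtures with bounded data. Examples show that the assumptions are needed.
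\end{abstract}

\section{Introduction}

Many Bayesian models for heterogeneous data attach a discrete allocation variable to each observation and place Dirichlet priors on the weights that govern the allocations. Examples are finite mixtures, latent class models, admixture models in genetics \citep{PSD} and latent Dirichlet allocation \citep[LDA,][]{BNJ}. Posterior inference usually relies on one of two Gibbs samplers. The uncollapsed, or data augmentation, sampler \citep{TW,DR} alternates between drawing the weights given the allocations and drawing the allocations given the weights. Both steps consist of independent draws, so they can be run in parallel. The collapsed sampler \citep{Liu,GS} integrates out the weights. The allocation variables then become dependent and have to be updated one at a time.

The preference for collapsing goes back to \citet{LWK} and \citet{Liu}, who ordered the operator norms of certain collapsed and uncollapsed schemes. In some families of models the gain is unbounded, as for crossed random effects \citep{PRZ}. For Dirichlet weights the evidence is mixed. \citet{NASW} found empirically that collapsing speeds up convergence in LDA, and parallelized the collapsed sampler at the price of changing its invariant distribution. \citet{MJVB} found that little efficiency is lost by retaining the topics. \citet{TMJD} gave an example in which collapsing makes a sampler arbitrarily slower, and left the case of LDA open. More recently, \citet{AMZ} proved that the collapsed sampler dominates the uncollapsed one for finite mixtures, and \citet{MH} showed that collapsed samplers inherit the existence of a spectral gap from the full Gibbs sampler. These results do not limit the gain. General theorems on parallel updates do not limit it either. Those of \citet{Lee} need exact draws of large blocks from the collapsed posterior, and the lower bound of \citet{Ull} for the Swendsen--Wang algorithm compares a parallel iteration with a single update instead of a sweep. To our knowledge it has remained open whether the advantage of collapsing can grow with the size of the problem.

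We show that it cannot. For every data set, one uncollapsed iteration is equivalent, up to an explicit constant, to one random sweep of the collapsed sampler. We assume neither posterior concentration nor weak dependence, so the comparison also covers multimodal posteriors on which both samplers are slow. As a second contribution we treat the systematic sweeps used in practice. For general targets, comparisons between systematic and random scans lose polynomial factors in the number $n$ of variables \citep{GM}. Here the loss is a constant in one direction and $O(\log^2 n)$ in the other.

The comparison concerns relaxation times and autocorrelation times, and the Dirichlet distributions are finite dimensional, although of any dimension. Our constant is polynomial in the inverse of the smallest Dirichlet parameter. We prove that such a dependence is unavoidable, but we do not determine the best exponent.

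\section{Collapsed and uncollapsed samplers}\label{sec:setting}

In this section we describe the model and the samplers. Let $z=(z_1,\ldots,z_n)$ be the allocation variables, with $z_i$ in a finite set $Z_i$, and call each pair $t=(i,k)$, $k\in Z_i$, an \emph{item}. The weights $w=(w_a)$ are indexed by a finite set of \emph{cells}, which is partitioned into \emph{groups}. Under the prior $p(\dd w)$ the groups are independent, and $(w_a)_{a\in g}\sim\Dir((\alpha_a)_{a\in g})$ for each group $g$. Each item $t$ comes with a number $\psi_t>0$ and a set of cells $A_t$ containing at most one cell from each group. Both may depend on the data in any way. The posterior is
\begin{equation}\label{eq:model}
\pi(z,\dd w)\propto\prod_{i=1}^n\Big[\psi_{(i,z_i)}\prod_{a\in A_{(i,z_i)}}w_a\Big]\,p(\dd w).
\end{equation}
Throughout we set
\[
\alpha=\min_a\alpha_a,\qquad r=\max_t|A_t|.
\]
A mixture of known densities has $r=1$. In LDA there is one group for each document and one for each topic. The item $(i,k)$ uses the weight of topic $k$ in the document containing word $i$, and the weight of that word in topic $k$, so $r=2$. Admixture models also have $r=2$. In a latent class model, or a discrete Bayesian network with missing values, $r$ is the number of observed and latent variables in one record.

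Let $N_a$ be the number of indices $i$ with $a\in A_{(i,z_i)}$, and let $N_g$ and $\alpha_g$ be the sums of $N_a$ and $\alpha_a$ over $a\in g$. Writing $(x)_N$ for the rising factorial, the collapsed posterior is
\begin{equation}\label{eq:marg}
\pi(z)\propto\prod_{i=1}^n\psi_{(i,z_i)}\prod_g\frac{\prod_{a\in g}(\alpha_a)_{N_a}}{(\alpha_g)_{N_g}}.
\end{equation}

We regard the samplers as operators on real functions of $z$, with the inner product of $L^2(\pi)$. Let $\Pi_if=\E[f\mid z_{-i}]$ be the collapsed update of $z_i$, and set $H=\sum_i(I-\Pi_i)$. We compare
\[
Pf=\E\big[\E[f\mid w]\,\big|\,z\big],\qquad R=(I-H/n)^n,\qquad S=\Pi_n\cdots\Pi_1 .
\]
Here $P$ is one uncollapsed iteration, $R$ is a sweep of $n$ collapsed updates at uniformly chosen coordinates, and $S$ is a systematic sweep. The numbering of the variables is arbitrary, so $S$ stands for any scan order. In LDA with $K$ topics, a direct implementation of each costs $O(nK)$ operations, provided that the numbers of documents and of vocabulary words are at most $n$.

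For a kernel $M$ and a non-zero centred function $f$ define
\[
\cE_M(f)=\ip{f}{(I-M)f},\qquad
\tau_M(f)=\sum_{l\ge0}\frac{\ip{f}{M^lf}}{\|f\|^2},\qquad
t_M=\sum_{l\ge0}\|M^l\|,
\]
where operator norms are taken over centred functions. These are the Dirichlet form, the integrated autocorrelation time and the relaxation time. The first is defined by the same formula for any $f$. The ergodic average of $f$ has asymptotic variance $(2\tau_M(f)-1)\|f\|^2$. Since $P$ and $R$ are self-adjoint and positive semidefinite, $t_P$ and $t_R$ are the inverses of their spectral gaps.

The classical direction of the comparison is short. Given $w$ the $z_i$ are independent, so the inequality of \citet{ES} gives
\begin{equation}\label{eq:ES}
\cE_P(f)=\E\Var(f\mid w)\le\sum_i\E\Var(f\mid w,z_{-i})\le\sum_i\E\Var(f\mid z_{-i})=\ip{f}{Hf}.
\end{equation}
Three issues arise when one tries to go the other way. (a) Inequality \eqref{eq:ES} cannot be reversed as it stands, because its right side can equal $n\Var(f)$ while its left side is at most $\Var(f)$. (b) When there are many cells, the conditional laws of $w$ before and after a sweep can be nearly singular, which obstructs a direct comparison of the kernels. (c) If $\alpha_a\le1$, removing the only observation from cell $a$ changes the conditional law of $w_a$ by a likelihood ratio of infinite variance. This is the usual regime in topic models.

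The first issue is dealt with by the quadratic form
\[
Q(f)=\min_u\big\{\|f-u\|^2+\ip{u}{Hu}\big\}=\ip{f}{H(I+H)^{-1}f},
\]
which satisfies
\begin{equation}\label{eq:Q}
Q(f)\le\cE_R(f)\le2Q(f),\qquad \cE_P(f)\le2Q(f).
\end{equation}
The first two inequalities hold because $x/(1+x)\le1-(1-x/n)^n\le2x/(1+x)$ on $[0,n]$, which contains the spectrum of $H$. The third follows from \eqref{eq:ES} and $\cE_P(f)\le2\|f-u\|^2+2\cE_P(u)$. The task is therefore to bound $Q$ by a multiple of $\cE_P$.

\section{Comparison of the samplers}\label{sec:main}

Our two main results hold for every model of the form \eqref{eq:model}, with
\[
C=(2+6/\alpha)^{4r},\qquad \lambda_n=1+\lceil\log_2n\rceil .
\]

\begin{theorem}\label{th:random}
For every function $f$ we have $Q(f)\le C\,\cE_P(f)$ and
\[
\frac{1}{2C}\,\cE_R(f)\le\cE_P(f)\le2\,\cE_R(f).
\]
Consequently $t_R/2\le t_P\le2C\,t_R$, and $\tau_R(f)/2\le\tau_P(f)\le2C\,\tau_R(f)$ for every non-zero centred $f$.
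\end{theorem}

\begin{theorem}\label{th:scan}
For every scan order and every non-zero centred $f$,
\[
\frac{\tau_P(f)}{2C}\le\tau_S(f)\le4C\lambda_n^2\,\tau_P(f),
\qquad
\frac{t_P}{2C}\le t_S\le4C\lambda_n^2\,t_P.
\]
\end{theorem}

The proofs pass through a second set of auxiliary variables, $\eta$, which is used only in the analysis. Like $w$, it makes the allocations independent. Unlike $w$, its conditional law changes little when one observation is removed. We achieve this by letting $\eta$ freeze some of the allocations, much as bonds freeze spins in the representation of \citet{EdS}. We then compare $\eta$ with the collapsed sampler and with $w$ in turn.

\subsection{Stable decouplings}

\begin{definition}\label{def:dec}
Let $\mathcal I$ be a finite set of items and $m$ a positive function on its subsets. A \emph{decoupling} of $m$ consists of a finite measure $\nu(\dd\eta)$ on a Borel space, a set $J(\eta)\subseteq\mathcal I$ of frozen items and numbers $b_t(\eta)>0$, $t\in\mathcal I$, all measurable in $\eta$, such that
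\begin{equation}\label{eq:dec}
\nu_T(\dd\eta)=\frac{1}{m(T)}\,\Ind_{\{J(\eta)\subseteq T\}}\prod_{t\in T\setminus J(\eta)}b_t(\eta)\;\nu(\dd\eta)
\end{equation}
is a probability measure for every $T\subseteq\mathcal I$. For $t\in T$ set
\begin{equation}\label{eq:ell}
\ell_t=\frac{\dd\nu_{T\setminus\{t\}}}{\dd\nu_T}=\frac{m(T)}{m(T\setminus\{t\})}\,\frac{\Ind_{\{t\notin J\}}}{b_t}.
\end{equation}
(a) The decoupling is \emph{$\beta$-stable} if, for every $T$, the covariance matrix of $(\ell_t)_{t\in T}$ under $\nu_T$ has operator norm at most $\beta$.

\noindent(b) For $0<\delta\le1$, it \emph{$\delta$-generates} a family of probability measures $(\kappa_T)$ if there is a Markov kernel $G$, not depending on $T$, such that $\delta\,\nu_TG\le\kappa_T$ for every $T$.
\end{definition}

For the rest of this subsection we consider finitely many \emph{blocks} $c$. Each has a set of items $\mathcal I_c$, a function $m_c$, and a $\beta_c$-stable decoupling that $\delta_c$-generates a family $(\kappa_{c,T})$. We assume that
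\begin{equation}\label{eq:blocks}
\pi(z)\propto\prod_i\psi_{(i,z_i)}\prod_cm_c(T_c(z)),\qquad T_c(z)=\{(i,z_i):i\le n\}\cap\mathcal I_c,
\end{equation}
and we put
\[
\Lambda=\max_t\prod_{c:\,t\in\mathcal I_c}(1+\beta_c),\qquad
\Delta=\min_t\prod_{c:\,t\in\mathcal I_c}\delta_c .
\]
Given $z$, let $\eta=(\eta_c)$ have independent components with laws $\nu_{c,T_c(z)}$, and let $\theta=(\theta_c)$ have independent components with laws $\kappa_{c,T_c(z)}$. When we multiply \eqref{eq:blocks} by the measures \eqref{eq:dec}, the functions $m_c$ cancel. The constraint $J_c(\eta_c)\subseteq T_c(z)$ says that $z_i=k$ for each $(i,k)\in J_c(\eta_c)$. Hence \emph{the $z_i$ are independent given $\eta$}.

As in the usual derivation of collapsed updates \citep[e.g.][]{Neal}, we treat each observation in turn as the last one added. Its removal has likelihood ratio
\[
L_i=\prod_{c:\,(i,z_i)\in\mathcal I_c}\ell_{c,(i,z_i)}(\eta_c).
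\]
The next lemma controls all these ratios at once, which takes care of issue (b). It plays the role that reverse Poincar\'e inequalities play for diffusions \citep{BGL}.

\begin{lemma}\label{lem:bessel}
(i) If $h$ is a bounded function of $(\eta,z_{-i})$, then $\E[hL_i\mid z]$ is a function of $z_{-i}$.

\noindent(ii) If $h$ is a bounded function of $(\eta,z)$, then
\[
\sum_i\Cov(h,L_i\mid z)^2\le(\Lambda-1)\Var(h\mid z).
\]
\end{lemma}

\begin{proof}
Multiplying the conditional law of $\eta$ by $L_i$ gives $\bigotimes_c\nu_{c,T_c(z)\setminus\{(i,z_i)\}}$, which is determined by $z_{-i}$. This proves (i), and also $\E[L_i\mid z]=1$.

For (ii), fix $z$. Let $D_c$ be the $n\times n$ diagonal matrix with entries $\Ind_{\{(i,z_i)\in\mathcal I_c\}}$. Let $\Sigma_c$ be the covariance matrix of Definition \ref{def:dec}(a), padded with zeros, so that $0\preceq\Sigma_c\preceq\beta_cD_c$. By independence of the blocks, $\E[L_iL_j\mid z]=\prod_c(1+\Sigma_c(i,j))$. Thus the covariance matrix $\Sigma$ of $(L_i)$ is the sum, over non-empty sets $\mathcal B$ of blocks, of the entrywise products of the matrices $\Sigma_c$, $c\in\mathcal B$. By the Schur product theorem, entrywise products of positive semidefinite matrices are monotone in each factor. Therefore
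\[
\Sigma\preceq\sum_{\mathcal B\ne\emptyset}\prod_{c\in\mathcal B}\beta_cD_c=\prod_c(I+\beta_cD_c)-I\preceq(\Lambda-1)I.
\]
With $a_i=\Cov(h,L_i\mid z)$, the Cauchy--Schwarz inequality now gives
\[
|a|^4=\Cov\Big(h,\sum_ia_iL_i\,\Big|\,z\Big)^2\le(\Lambda-1)\,|a|^2\,\Var(h\mid z).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:first}
For every $f$, $Q(f)\le\Lambda\,\E\Var(f\mid\eta)$.
\end{lemma}

\begin{proof}
Let $h=\E[f\mid\eta]$ and $u=\E[h\mid z]$. By Lemma \ref{lem:bessel}(i),
\[
\E\Var(u\mid z_{-i})\le\E\big(u-\E[hL_i\mid z]\big)^2=\E\,\Cov(h,L_i\mid z)^2 .
\]
Summing over $i$ and using (ii) gives $\ip{u}{Hu}\le(\Lambda-1)\E\Var(h\mid z)$. The claim follows because
\[
\|f-u\|^2+\E\Var(h\mid z)=\E(f-h)^2=\E\Var(f\mid\eta).\qedhere
\]
\end{proof}

To compare $\eta$ with $\theta$ we apply the splitting of \citet{Num} to each block separately. The probability that all blocks split is exponentially small. Conditional independence lets us pay only for the blocks involved in the move of one variable.

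\begin{lemma}\label{lem:second}
For every $f$, $\Delta^2\,\E\Var(f\mid\eta)\le\E\Var(f\mid\theta)$.
\end{lemma}

\begin{proof}
Declare each block $c$ open with probability $\delta_c$, independently of the other blocks and of $(z,\eta)$, and let $O$ be the set of open blocks. For $c\in O$ draw $\theta_c$ from $G_c(\eta_c,\cdot)$. For $c\notin O$ draw it from the probability measure
\[
(\kappa_{c,T}-\delta_c\nu_{c,T}G_c)/(1-\delta_c),\qquad T=T_c(z).
\]
If these draws are made independently, $(z,\theta)$ has the required law. Let $\mathcal G$ be generated by $\eta$, $O$ and $(T_c(z))_{c\notin O}$. Then $\theta$ and $z$ are independent given $\mathcal G$, so
\[
\E\Var(f\mid\theta)\ge\E\Var(f\mid\theta,\mathcal G)=\E\Var(f\mid\mathcal G).
\]

Now fix $\eta$, so that $z$ has a product law $\bigotimes_ip_i$. Let $V_i$ be the set of values $k$ such that all blocks containing $(i,k)$ are open. Given $O$, the $\sigma$-field $\mathcal G$ reveals $z_i$ if $z_i\notin V_i$, and otherwise reveals only that $z_i\in V_i$. Conditional expectation given $\mathcal G$ is therefore a tensor product $W=\bigotimes_iW_i$, where the orthogonal projection $W_i$ averages over $V_i$ and leaves the values outside $V_i$ unchanged. Any two values $k,l$ both belong to $V_i$ with probability at least $\Delta^2$. Hence, for centred $u\in L^2(p_i)$ and with the convention $0/0=0$,
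\begin{equation}\label{eq:one}
\E_O\ip{u}{(I-W_i)u}=\E_O\,\frac{\sum_{k,l\in V_i}p_i(k)p_i(l)(u(k)-u(l))^2}{2p_i(V_i)}\ge\Delta^2\|u\|^2 .
\end{equation}
Write $f=\sum_Af_A$ for the Hoeffding decomposition under $\bigotimes_ip_i$, where $f_A$ depends on $(z_i)_{i\in A}$ and is centred in each of these variables. Each $W_i$ preserves both constants and centred functions, so $W$ preserves the orthogonal subspaces of this decomposition. Moreover $W\preceq W_i$ for every $i$, with $W_i$ acting on the $i$th coordinate. Choosing one $i\in A$ for each non-empty $A$ and applying \eqref{eq:one},
\[
\E[\Var(f\mid\mathcal G)\mid\eta]=\sum_{A\ne\emptyset}\E_O\ip{f_A}{(I-W)f_A}\ge\Delta^2\sum_{A\ne\emptyset}\|f_A\|^2=\Delta^2\,\Var(f\mid\eta).
\]
Averaging over $\eta$ completes the proof.
\end{proof}

\subsection{Dirichlet weights}

The weights themselves decouple \eqref{eq:marg}, with no frozen items, but by issue (c) this decoupling is not stable when $\alpha\le1$. We therefore raise every parameter by two and treat the corrections as separate blocks. For a group $g$ with $V$ cells,
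\begin{equation}\label{eq:factor}
\frac{\prod_{a\in g}(\alpha_a)_{N_a}}{(\alpha_g)_{N_g}}
=\frac{\prod_{a\in g}(\alpha_a+2)_{N_a}}{(\alpha_g+2V)_{N_g}}
\times\frac{(\alpha_g+2V)_{N_g}}{(\alpha_g)_{N_g}}
\times\prod_{a\in g}\frac{(\alpha_a)_{N_a}}{(\alpha_a+2)_{N_a}} .
\end{equation}
Each of the first two factors is a block whose items are those that use a cell of $g$. Each term of the last product is a block whose items are those that use the cell $a$. The following is proved in Appendix \ref{app:dec}.

\begin{proposition}\label{prop:dir}
Let $\varepsilon=\alpha/(2\alpha+4)$.

\noindent(i) The first factor in \eqref{eq:factor} has a $1$-stable decoupling that $1$-generates $\Dir((\alpha_a+2+N_a)_{a\in g})$.

\noindent(ii) The second factor has a $(2/\alpha)$-stable decoupling.

\noindent(iii) The factor $(\alpha_a)_{N_a}/(\alpha_a+2)_{N_a}$ has a $(1+6/\alpha)$-stable decoupling that $\varepsilon$-generates $\Be(\alpha_a+N_a,2)$.
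\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:random}]
Use the blocks of Proposition \ref{prop:dir}, taking $\theta_c$ constant and $\delta_c=1$ for those of type (ii). An item belongs to at most $r$ blocks of each type, so
\begin{equation}\label{eq:const}
\Lambda\le\big[2(1+2/\alpha)(2+6/\alpha)\big]^r\le\sqrt C,\qquad
\Delta^{-2}\le(2+4/\alpha)^{2r}\le\sqrt C .
\end{equation}
Given $z$, the variable $\theta$ consists of independent vectors $(x_a)_{a\in g}\sim\Dir((\alpha_a+2+N_a)_{a\in g})$ and variables $v_a\sim\Be(\alpha_a+N_a,2)$. Represent $x_a$ as $\gamma_a/\sum_{a'\in g}\gamma_{a'}$, with independent gamma variables $\gamma_a$ of shapes $\alpha_a+2+N_a$. The products $\gamma_av_a$ are then independent gamma variables of shapes $\alpha_a+N_a$. Hence
\[
w_a=\frac{x_av_a}{\sum_{a'\in g}x_{a'}v_{a'}}
\]
has the conditional law prescribed by \eqref{eq:model}, and we may take $w$ to be a function of $\theta$. By Lemmas \ref{lem:first} and \ref{lem:second},
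\[
Q(f)\le\Lambda\Delta^{-2}\,\E\Var(f\mid\theta)\le C\,\E\Var(f\mid w)=C\,\cE_P(f).
\]
Together with \eqref{eq:Q}, this gives the comparison of the forms and of the spectral gaps. Finally, $\tau_M(f)\|f\|^2=\ip{f}{(I-M)^{-1}f}$, and inversion reverses the order of positive definite operators.
\end{proof}

\subsection{Systematic sweeps}

Since $S$ is not self-adjoint, a comparison of Dirichlet forms is not enough. Instead we prove that, for all functions $f$ and $g$,
\begin{align}
\ip{f}{(I-S)g}^2&\le2C\,\cE_P(f)\,\cE_S(g),\label{eq:sector}\\
\cE_P(g)&\le2C\lambda_n^2\,\big(\|g\|^2-\|Sg\|^2\big).\label{eq:coercive}
\end{align}
The first uses a telescoping argument familiar for products of projections \citep[cf.][]{Gao}. The second uses the dyadic decomposition behind the Rademacher--Menshov inequality.

\begin{proof}[Proof of Theorem \ref{th:scan}]
Set $g_0=g$, $g_j=\Pi_jg_{j-1}$ and $d_j=g_{j-1}-g_j$. Then $g_j$ is a function of $z_{-j}$, $d_j$ is orthogonal to all such functions, and $\sum_jd_j=(I-S)g$. Moreover
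\[
e:=\sum_j\|d_j\|^2=\|g\|^2-\|Sg\|^2,\qquad e+\|(I-S)g\|^2=2\,\cE_S(g).
\]
For any $u$,
\[
\ip{f}{(I-S)g}=\ip{f-u}{(I-S)g}+\sum_j\ip{(I-\Pi_j)u}{d_j}.
\]
Applying Cauchy--Schwarz and minimizing over $u$, the square of the left side is at most $2Q(f)\cE_S(g)$. Theorem \ref{th:random} then gives \eqref{eq:sector}.

For \eqref{eq:coercive}, let $\sigma^2=\E\Var(g\mid\eta)$ and
\[
\phi_i=\E[g\mid\eta,z_i,\ldots,z_n]-\E[g\mid\eta,z_{i+1},\ldots,z_n],\qquad\Phi_j=\sum_{i>j}\phi_i .
\]
The $\phi_i$ are orthogonal and sum to $g-\E[g\mid\eta]$. Since the $z_i$ are independent given $\eta$, we have $\E[\phi_i\mid\eta,z_{-i}]=0$, and so $\E[\phi_ig_i]=0$. Therefore
\begin{equation}\label{eq:sigma}
\sigma^2=\sum_i\E[\phi_i(g-g_i)]=\sum_j\E[\phi_jd_j]+\sum_j\E[\Phi_jd_j].
\end{equation}
The first sum on the right is at most $\sigma\sqrt e$. For the second, $\Phi_j$ is a function of $(\eta,z_{-j})$, so $\E[\Phi_jL_j\mid z]$ is orthogonal to $d_j$ by Lemma \ref{lem:bessel}(i). Thus
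\[
\E[\Phi_jd_j]=-\E\big[d_j\,\Cov(\Phi_j,L_j\mid z)\big].
\]
For each level $0\le l\le\lambda_n-2$, cut $\{1,\ldots,n\}$ into consecutive intervals $U$ of length $2^l$, starting from the right and discarding any remainder. Put $\phi_U=\sum_{i\in U}\phi_i$. Summing over the intervals of one level, Lemma \ref{lem:bessel}(ii) gives
\[
\sum_U\sum_j\E\,\Cov(\phi_U,L_j\mid z)^2\le\Lambda\sum_U\E\phi_U^2\le\Lambda\sigma^2.
\]
By the binary expansion of $n-j$, each $\Phi_j$ is a sum of terms $\phi_U$, at most one from each level. The triangle inequality yields $\sum_j\E\,\Cov(\Phi_j,L_j\mid z)^2\le(\lambda_n-1)^2\Lambda\sigma^2$. Inserting this in \eqref{eq:sigma} and using $\Lambda\ge1$, we get $\sigma^2\le\Lambda\lambda_n^2e$. By \eqref{eq:Q} and Lemma \ref{lem:first}, $\cE_P(g)\le2\Lambda\sigma^2$, so \eqref{eq:coercive} follows from \eqref{eq:const}.

To conclude, let $\varphi$ be centred with $\|\varphi\|=1$, and take $f=(I-P)^{-1}\varphi$ and $g=(I-S)^{-1}\varphi$. Then $\ip{f}{(I-S)g}=\cE_P(f)=\tau_P(\varphi)$ and $\cE_S(g)=\tau_S(\varphi)$, so \eqref{eq:sector} reads $\tau_P(\varphi)\le2C\tau_S(\varphi)$. Conversely, by \eqref{eq:coercive} and $e\le2\cE_S(g)$,
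\[
\tau_S(\varphi)^2=\ip{g}{(I-P)f}^2\le\cE_P(f)\,\cE_P(g)\le4C\lambda_n^2\,\tau_P(\varphi)\,\tau_S(\varphi).
\]
As for relaxation times, $t_P=\max_\varphi\tau_P(\varphi)\le2C\,t_S$. Also \eqref{eq:coercive} gives $1-\|S\|^2\ge1/(2C\lambda_n^2t_P)$, while $t_S\le1/(1-\|S\|)\le2/(1-\|S\|^2)$.
\end{proof}

\section{Partial collapsing and component parameters}\label{sec:ext}

A partially collapsed sampler retains the weights $w'$ of some of the groups. It draws $w'$ given $z$ and then performs a collapsed sweep that targets $\pi(z\mid w')$. The sampler of \citet{MJVB} for LDA is of this kind, with $w'$ the topics. Let $R'$ and $S'$ be the resulting kernels on $z$ for random and systematic sweeps.

\begin{proposition}\label{prop:partial}
The comparisons of $P$ with $R$ and $S$ in Theorems \ref{th:random} and \ref{th:scan} also hold for $R'$ and $S'$, with the same constants.
\end{proposition}

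\begin{proof}
Given $w'$, the model is again of the form \eqref{eq:model}, with the retained weights absorbed into $\psi$. The bilinear forms of $I-R'$, $I-S'$ and $I-P$ are the averages over $w'$ of their conditional counterparts. Hence the comparison of the forms in Theorem \ref{th:random} passes to $R'$, and \eqref{eq:sector} passes to $S'$ by Cauchy--Schwarz. By Jensen's inequality $\|S'g\|^2$ is at most the average of its conditional counterpart, so \eqref{eq:coercive} passes to $S'$ too. The bounds on $\tau$ and $t$ used only these inequalities.
\end{proof}

In conjugate mixtures one often integrates out the component parameters as well. This only adds further blocks to \eqref{eq:blocks}. Consider
\[
y_i\mid w,\mu\overset{iid}{\sim}\sum_{k=1}^Kw_k\,\mathsf N(\mu_k,I_d),\qquad
\mu_k\overset{iid}{\sim}\mathsf N(0,s^2I_d),\qquad w\sim\Dir(\alpha_1,\ldots,\alpha_K).
\]
Let $P$ be the sampler of \citet{DR}, which alternates between $(w,\mu)$ and $z$. Let $R$ and $S$ be the sweeps in which both $w$ and $\mu$ are integrated out.

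\begin{theorem}\label{th:gauss}
If $|y_i|\le B$ for all $i$, then Theorems \ref{th:random} and \ref{th:scan} hold for these samplers with a constant $C$ that depends only on $\alpha$, $d$, $s$ and $B$.
\end{theorem}

\begin{proof}
To the blocks \eqref{eq:factor} add one block for each $k$, with items $(1,k),\ldots,(n,k)$ and
\begin{equation}\label{eq:mgauss}
m(T)=\int\prod_{(i,k)\in T}e^{-|y_i-\mu|^2/2}\;\mathsf N(\dd\mu\mid0,s^2I_d).
\end{equation}
By Lemma \ref{lem:gauss} it has a $\beta$-stable decoupling that $\frac12$-generates the conditional law of $\mu_k$, where $\beta=\beta(d,s,B)$. Each item belongs to one new block, so $\Lambda$ is multiplied by $1+\beta$ and $\Delta$ by $1/2$. Also $(w,\mu)$ is a function of $\theta$, and the $z_i$ are independent given $(w,\mu)$. Both proofs now apply with $(w,\mu)$ in place of $w$ and any $C\ge\max\{\Lambda^2,\Lambda\Delta^{-2}\}$.
\end{proof}

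\section{Role of the assumptions}\label{sec:sharp}

The two results of this section are proved in Appendix \ref{app:sharp}. The first shows that $C$ has to depend on $\alpha$ and $r$.

\begin{proposition}\label{prop:lower}
For every $\alpha>0$ and $r\ge1$ there is a model \eqref{eq:model} with $t_R=t_S=1$ and $t_P\ge(1+1/(4\alpha))^r$.
\end{proposition}

Thus, for $\alpha\le1$, the logarithm of the largest possible gain from collapsing is of exact order $r\log(1+1/\alpha)$. The second result concerns allocations that remain dependent given the weights, as in hidden Markov random fields. For such models there is a threshold at $\alpha=1$.

\begin{proposition}\label{prop:threshold}
Replace $\prod_i\psi_{(i,z_i)}$ in \eqref{eq:model} by any non-negative function $\psi(z)$ that is not identically zero, and let $P$ draw $z$ from its joint conditional law given $w$.

\noindent(i) If $\alpha>1$, then $\cE_R(f)\le2\max\{2,\alpha/(\alpha-1)\}^r\,\cE_P(f)$ for every $f$.

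\noindent(ii) If $\alpha\le1$, there are models with $r=1$ and $n\to\infty$, and centred functions $f$ with $\tau_R(f)\le4$, such that $\tau_P(f)\ge c\,n^{(1-\alpha)/4}$ when $\alpha<1$ and $\tau_P(f)\ge c\log n$ when $\alpha=1$. Here $c>0$ is an absolute constant.
\end{proposition}

\section{Final remarks}

We have shown that, for fixed $\alpha$ and $r$, integrating out Dirichlet weights improves the efficiency of the Gibbs sampler by at most a constant factor. In LDA, the exact and fully parallel sampler therefore scales with the corpus, the vocabulary and the number of topics as well as the collapsed sampler does. Because Theorem \ref{th:random} compares Dirichlet forms, it also compares all eigenvalues of $I-P$ and $I-R$, the conductance of every set, and the logarithmic Sobolev constants. A bound on any of these for one sampler transfers to the other.

Some limitations should be noted. For the small parameters used in topic modelling our constant is very large, so the results describe scaling and do not predict the ratio of running times on a given corpus. The best exponent of $1/\alpha$ lies between $r$ and $4r$, and we do not know whether the factor $\lambda_n^2$ in Theorem \ref{th:scan} is needed. Total variation mixing times from the worst initial state are compared only through the spectral gap, which costs the usual factor $\log(1/\min_z\pi(z))$.

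\appendix
\begin{center}{\Large\bf Appendix}\end{center}

\section{Construction of the decouplings}\label{app:dec}

Moments of the ratios \eqref{eq:ell} are taken under $\nu_T$, so $\E\ell_t=1$. We write $N=|T|$ and $\mathbf e$ for a vector of ones.

\begin{lemma}\label{lem:dirichlet}
Let $x\sim\Dir((\alpha'_a)_{a\in g})$ with $\alpha'=\min_a\alpha'_a>1$. Suppose that item $t$ uses the cell $a(t)$, and let $m(T)=\E\prod_{t\in T}x_{a(t)}$. Then $\eta=x$, $J=\emptyset$ and $b_t=x_{a(t)}$ define a $\max\{1,1/(\alpha'-1)\}$-stable decoupling with $\nu_T=\Dir((\alpha'_a+N_a)_{a\in g})$.
\end{lemma}

\begin{proof}
Only stability needs proof. Let $s_a=\alpha'_a+N_a$ and $s_g=\sum_as_a$. If $t\in T$ uses cell $a$, then $s_a>2$ and $\ell_t=(s_a-1)/((s_g-1)x_a)$. For $t,t'\in T$, possibly equal, the negative moments of the Dirichlet distribution give
\[
\E[\ell_t\ell_{t'}]=\frac{s_g-2}{s_g-1}\Big(1+\frac{\Ind_{\{a(t)=a(t')\}}}{s_{a(t)}-2}\Big).
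\]
Let $D$ be block diagonal, with an $N_a\times N_a$ block $\mathbf e\mathbf e^\top/(s_a-2)$ for each occupied cell. The covariance matrix equals
\[
\frac{s_g-2}{s_g-1}\,D-\frac{\mathbf e\mathbf e^\top}{s_g-1}\preceq D.
\]
The blocks of $D$ have norms $N_a/(\alpha'_a+N_a-2)\le\max\{1,1/(\alpha'-1)\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dir}]
(i) Apply Lemma \ref{lem:dirichlet} with $\alpha'_a=\alpha_a+2$, and take $G$ to be the identity.

(ii) By the Chu--Vandermonde identity,
\[
m_N:=\frac{(\alpha_g+2V)_N}{(\alpha_g)_N}=\sum_{j=0}^N\binom Nj\,c_j,\qquad
c_j=\frac{2V(2V-1)\cdots(2V-j+1)}{(\alpha_g)_j}\ge0.
\]
We obtain a decoupling by letting $\eta=J$ range over sets of items, with $\nu(\{J\})=c_{|J|}$ and $b_t=1$. Put $q_N=m_N/m_{N-1}=1+2V/(\alpha_g+N-1)$, which is decreasing in $N$ and at most $1+2/\alpha$. Then $\E\ell_t^2=q_N$, and $\E[\ell_t\ell_{t'}]=q_N/q_{N-1}\le1$ for $t\ne t'$. If $N=1$, the variance is $q_1-1\le2/\alpha$. If $N\ge2$, the covariance matrix is
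\[
\frac{q_N}{q_{N-1}}(q_{N-1}-1)\,I-\Big(1-\frac{q_N}{q_{N-1}}\Big)\mathbf e\mathbf e^\top\preceq\frac2\alpha\,I .
\]

(iii) Let $v$ have law $p=\Be(\alpha_a,2)$, so that $m_N:=(\alpha_a)_N/(\alpha_a+2)_N=\E v^N$. Define
\[
c_j=\E(v-\varepsilon)^j,\qquad c_j^+=\E\big[(v-\varepsilon)^j\,\Ind_{\{v>\varepsilon\}}\big].
\]
Since $\E v\ge2\varepsilon$, we have $c_1^+\ge\varepsilon$. For $j\ge1$, Jensen's inequality gives $c_j^+\ge\varepsilon^j\ge|c_j-c_j^+|$, so $0\le c_j\le2c_j^+$. Also $c_0=1$ and $c_0^+\ge c_1^+\ge\varepsilon$. As $\varepsilon\le1/2$, it follows that $0\le\varepsilon c_j\le c_j^+$ for every $j\ge0$.

Expanding $v^N=((v-\varepsilon)+\varepsilon)^N$ shows that $\eta=J$, $\nu(\{J\})=c_{|J|}$ and $b_t=\varepsilon$ define a decoupling. With $G(J,\dd v)=(v-\varepsilon)^{|J|}\Ind_{\{v>\varepsilon\}}\,p(\dd v)/c^+_{|J|}$ we get
\[
\varepsilon\,\nu_TG(\dd v)\le\frac1{m_N}\sum_{J\subseteq T}\varepsilon^{N-|J|}(v-\varepsilon)^{|J|}\,\Ind_{\{v>\varepsilon\}}\,p(\dd v)\le\frac{v^Np(\dd v)}{m_N},
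\]
and the right side is $\Be(\alpha_a+N,2)$.

For stability, $\E\ell_t^2=m_N/(\varepsilon m_{N-1})\le1/\varepsilon$. For $t\ne t'$,
\[
\E[\ell_t\ell_{t'}]=\frac{m_Nm_{N-2}}{m_{N-1}^2}=1+\frac{2}{(\alpha_a+N+1)(\alpha_a+N-2)} .
\]
The covariance matrix thus has non-negative entries and row sums at most $1/\varepsilon-1+2/\alpha=1+6/\alpha$, which bounds its norm.
\end{proof}

\begin{lemma}\label{lem:gauss}
If $|y_i|\le B$ for all $i$, the function \eqref{eq:mgauss} has a $\beta(d,s,B)$-stable decoupling that $\frac12$-generates the posterior laws $\kappa_T$ of $\mu$ given the observations in $T$.
\end{lemma}

\begin{proof}
Write $p$ for the Gaussian prior and $g_t(\mu)=e^{-|y_i-\mu|^2/2}$ for $t=(i,k)$. Let $D=\{|\mu|\le B+1\}$, and let $q>0$ be the prior probability of the shell $\{B+1<|\mu|\le B+2\}$. On this shell $g_t\ge2\gamma$, where $\gamma=e^{-2(B+1)^2}/2$. Choose $\rho>B+2$ so large that $e^{-(\rho-B)^2/2}\le\gamma$ and $p(|\mu|>\rho)\le q$. Set $\epsilon=e^{-(\rho+B)^2/2}$ and $D'=\{B+1<|\mu|\le\rho\}$. Then $g_t\ge\epsilon$ on $D'$, $g_t-\epsilon\ge\gamma$ on the shell, and $|g_t-\epsilon|\le\gamma$ for $|\mu|>\rho$. Hence the quantities
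\[
c_J=\int_{D^c}\prod_{t\in J}(g_t-\epsilon)\,\dd p,\qquad c_J^+=\int_{D'}\prod_{t\in J}(g_t-\epsilon)\,\dd p
\]
satisfy $c_J^+\ge q\gamma^{|J|}\ge|c_J-c_J^+|$, and so $0\le c_J\le2c_J^+$.

Let $\eta$ range over the disjoint union of $D$ and the collection of sets of items. On $D$ take $\nu=p$, no frozen items and $b_t=g_t$. Give a set $J$ the mass $c_J$, with frozen set $J$ and $b_t=\epsilon$. Expanding $\prod_{t\in T}((g_t-\epsilon)+\epsilon)$ on $D^c$ shows that this is a decoupling, and $\nu_T$ agrees with $\kappa_T$ on $D$. Let $G$ be the identity on $D$, and let $G(J,\dd\mu)=\Ind_{D'}\prod_{t\in J}(g_t-\epsilon)\,p(\dd\mu)/c_J^+$. The same expansion on $D'$ gives $\nu_TG\le2\kappa_T$.

It remains to prove stability, for $N\ge1$. The law $\kappa_T$ is Gaussian, its mean $\bar\mu$ has norm at most $B$, and $\int|\mu-\bar\mu|^2\dd\kappa_T\le d/N$. In particular $\nu_T(\eta\notin D)=\kappa_T(D^c)\le d/N$. As $g_t\le1$, the ratio $\ell_t$ equals $u_t=\Ind_{\{t\notin J\}}/b_t$ times a constant in $(0,1]$. On $D$ we have $|u_t-1/g_t(\bar\mu)|\le A|\mu-\bar\mu|$, with a Lipschitz constant $A$ that depends only on $B$. Off $D$ the same difference is at most $1/\epsilon$. Thus $\Var(\ell_t)\le(A^2+\epsilon^{-2})d/N$, and the covariance matrix has trace at most $\beta=(A^2+\epsilon^{-2})d$.
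\end{proof}

\section{Proofs for Section \ref{sec:sharp}}\label{app:sharp}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Take $n=1$, $Z_1=\{1,2\}$, $\psi\equiv1$ and $r$ groups with weights $(w_j,1-w_j)\sim\Dir(\alpha,\alpha)$. Let the value $k$ use the $k$th cell of every group. Then $\pi$ is uniform and $t_R=t_S=1$. Given $z_1=1$, the $w_j$ are independent $\Be(\alpha+1,\alpha)$ variables. With $\xi=\prod_j(1-w_j)/w_j$, the spectral gap of $P$ is
\[
2\,\E\Big[\frac{\xi}{1+\xi}\,\Big|\,z_1=1\Big]\le\E\big[\sqrt\xi\mid z_1=1\big]=\Big[\frac{\Gamma(\alpha+1/2)^2}{\Gamma(\alpha)\Gamma(\alpha+1)}\Big]^r .
\]
By Euler's product formula for the gamma function,
\[
\frac{\Gamma(\alpha)\Gamma(\alpha+1)}{\Gamma(\alpha+1/2)^2}=\prod_{k\ge0}\Big(1+\frac1{4(\alpha+k)(\alpha+k+1)}\Big)\ge1+\frac1{4\alpha}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:threshold}]
(i) Lemmas \ref{lem:bessel} and \ref{lem:first} do not use the product form of $\psi$. Apply them with one block per group and $\eta=w$, which is stable by Lemma \ref{lem:dirichlet}, and use $\cE_R\le2Q$.

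(ii) Let $q\ge8$ be an integer. Take $q^2$ groups with weights $(w_j,1-w_j)\sim\Dir(\alpha,1)$ and attach $q^2$ binary variables to each, so that $n=q^4$. The value $1$ uses $w_j$ and the value $0$ uses no cell. Since $\psi$ is arbitrary, we can prescribe $\pi(z)$ freely. We require that at most one variable equals $1$ in each group, that the number $X$ of groups with no such variable is uniform on $\{0,\ldots,q\}$, and that $z$ is uniform given $X$. Let $f=X-\E X$, so that $\|f\|^2\ge q^2/12$.

There are $\binom{q^2}{x}q^{2(q^2-x)}$ configurations with $X=x$. If $x<q$, turning off an active variable therefore multiplies $\pi(z)$ by $q^2(x+1)/(q^2-x)\ge1$, so its collapsed update turns it off with probability at least $1/2$. By symmetry, $-H$ acts on functions of $X$ as the generator of a birth and death chain. Its rates are symmetric, because $X$ is uniform, and they are at least $(q^2-q)/2\ge q^2/4$. Its spectral gap is thus at least
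\[
q^2\sin^2\frac{\pi}{2(q+1)}\ge\frac{q^2}{(q+1)^2}\ge\frac13 .
\]
As $1-(1-x/n)^n\ge x/(1+x)$, this gives $\tau_R(f)\le4$.

On the other hand $\tau_P(f)\ge\|f\|^2/\cE_P(f)$ by Cauchy--Schwarz, and $\cE_P(f)$ is at most the mean squared error of any estimator of $X$ based on $w$. Given $z$, the $w_j$ are independent, with law $\Be(\alpha,1)$ in the $X$ empty groups and $\Be(\alpha+1,1)$ in the others.

If $\alpha<1$, let $U=|\{j:w_j\le1/q\}|$. Then
\[
\E[U\mid z]=Xq^{-\alpha}(1-1/q)+q^{1-\alpha},\qquad\Var(U\mid z)\le\E[U\mid z]\le2q^{1-\alpha}.
\]
Solving for $X$ gives an unbiased estimator with mean squared error at most $8q^{1+\alpha}$, so $\tau_P(f)\ge q^{1-\alpha}/96$.

If $\alpha=1$, let $U=\sum_j\Ind_{\{w_j>1/q\}}/w_j$. Then $\E[U\mid z]$ is affine in $X$ with slope at least $\log q-2$, and $\Var(U\mid z)\le q^2(1+2\log q)$. Hence
\[
\tau_P(f)\ge\frac{(\log q-2)^2}{12(1+2\log q)} .\qedhere
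\]
\end{proof}

\end{document}
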